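\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Mov}{\overline{Mov}}
\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\dra}{\dashrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
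\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notn}[theorem]{Notation}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Blowups, Weyl divisors, and Cox rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the blowup of $\PP^n$ at $n+4$ Cremona-general points. Araujo, Castravet, Kaur and Martinelli described the $K$-negative parts of its pseudoeffective and movable cones by realizing $X$ as a moduli space of vector bundles on a surface. We give a short proof of their theorem by induction on the number of points. We first show that sections of $K$-negative divisors are integral over the algebra generated by the Weyl divisors. We then read off the cones and the smooth small modifications of $X$. Finally, we show that the union of the resulting nef cones is closed if and only if $n\leq5$.
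\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The birational geometry of a blowup of $\PP^n$ at general points is governed by a reflection group. In the plane this is classical: Cremona transformations permute the classes of $(-1)$-curves, which are finite in number up to eight points and infinite from nine points on. In any dimension, by work of Mukai and of Castravet and Tevelev (\cite{Muk01}, \cite{Muk05}, \cite{CT06}), the blowup is a Mori dream space in the sense of \cite{HK00} exactly when the group is finite. For $n\geq5$ this first fails at $n+4$ points. Araujo, Castravet, Kaur and Martinelli proved in \cite{ACKM26} that, in this case, the Mori chamber decomposition survives on a half-space. The purpose of this paper is to give a short proof of their theorem.

We write $\Nef(X)\subseteq\Mov(X)\subseteq\Eff(X)$ for the closed cones of nef, movable and pseudoeffective classes in the real N\'eron--Severi space $\N^1(X)$, and $\Amp(X)$ for the ample cone. A \emph{small modification} $g\colon X\dra Y$ is a birational map to a normal projective variety which is an isomorphism in codimension $1$.

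\begin{notn}
Let $n\geq2$ and $k\geq n+1$, and let $X$ be the blowup of $\PP^n$ at points $P_1,\dots,P_k$ in general linear position. We denote by $H$ the hyperplane class, by $E_i$ the exceptional divisors, and by $K=-(n+1)H+(n-1)\sum E_i$ the canonical class. We write classes as
$$D=dH-\sum m_iE_i,$$
and regard $d,m_1,\dots,m_k$ as linear functions on $\N^1(X)$. The \emph{Coble pairing} is the symmetric bilinear form with $(D,D)=(n-1)d^2-\sum m_i^2$. The \emph{level} of $D$ is
$$\ell(D)\ =\ (n+1)d-\sum m_i\ =\ -\frac{(K,D)}{n-1}.$$
The superscripts $K\leq0$ and $K<0$ on a cone denote its intersections with $(\ell\geq0)$ and $(\ell>0)$.
\end{notn}

\begin{defn}[Cremona-general points]
Let $I\subset\{1,\dots,k\}$ have $n+1$ elements. Choose coordinates in which the $P_i$ with $i\in I$ are the coordinate points. Keeping these points, and applying the standard Cremona transformation $(z_j)\mapsto(1/z_j)$ to the others, gives a new configuration. The points are \emph{Cremona-general} if every configuration reached in finitely many such steps is in general linear position. We then write $X=\Bl_k\PP^n$.
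\end{defn}

\begin{defn}[Weyl divisors]
For $I$ as above, set $\alpha_I=H-\sum_{i\in I}E_i$. The \emph{Weyl group} $\cW$ is generated by the reflections $D\mapsto D+(D,\alpha_I)\alpha_I$. A \emph{Weyl divisor} is a class of the form $wE_i$ with $w\in\cW$. We denote by $\cE\subset\N^1(X)$ the convex cone generated by the Weyl divisors.
\end{defn}

Brambilla, Dumitrescu, Postinghel and Santana S\'anchez asked whether the $K$-negative part of the pseudoeffective cone carries a nef chamber decomposition (\cite[Question 7.9]{BDPS24}). The case of $\Bl_8\PP^3$ is treated in \cite{SX23}. For $k=n+4$ the answer is \cite[Theorem 1.7]{ACKM26}, which corresponds to parts (1) and (2) below.

\begin{theorem}\label{thm:main}
Let $X=\Bl_{n+4}\PP^n$, with $n\geq2$.
\begin{enumerate}
\item $\Eff(X)^{K\leq0}\ =\ \overline{\sum_{E\in\cW\cdot E_1}\RR_{\geq0}E}$.
\item There are countably many smooth small modifications $g_i\colon X\dra Y_i$ such that the union $\cU=\bigcup_ig_i^*(\Nef(Y_i))$ satisfies
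$$\Mov(X)^{K<0}\ \subseteq\ \cU\ \subseteq\ \overline{\cU}\ =\ \Mov(X)^{K\leq0}.$$
If $g_i^*(\Nef(Y_i))\setminus\{0\}\subseteq(K<0)$, then $\Nef(Y_i)$ is rational polyhedral.
\item Every rational class of $\Mov(X)^{K\leq0}$ lies in $\cU$. If $n\leq5$, then $\cU=\Mov(X)^{K\leq0}$. If $n\geq6$, then $\Mov(X)^{K\leq0}$ is not a union of nef cones of smooth small modifications of $X$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.7(2)]{ACKM26} the equality is printed without the closure. The cone that is identified with $\Mov(X)^{K\leq0}$ in the proof, \cite[Theorem 6.1]{ACKM26}, is however defined as the closure of a union of chambers. Part (3) settles the discrepancy. The printed equality holds for $n\leq5$. For $n\geq6$ it fails, but only at irrational classes of the hyperplane $K^\perp$.

The proof in \cite{ACKM26}, the only earlier one we know of, develops an idea of Mukai that was carried out for $n=4$ in \cite{CCF19}. It realizes $X$ as a Gieseker moduli space on the blowup of $\PP^2$ at the Gale dual points. It then combines the wall-crossing theory of \cite{EG95}, a study of the nef cone of that surface, a partial classification of stability walls, and a computation of determinant line bundles.

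We use none of these, and we do not recover the modular interpretation. Instead we work in the Cox ring $R=\bigoplus_{D\in\Pic(X)}R_D$, where $R_D=H^0(X,D)$. Each Weyl divisor $E$ has a nonzero section $x_E$, unique up to scaling. For a set $\Sigma$ of Weyl divisors, let $\CC[\Sigma]\subseteq R$ be the subalgebra generated by the $x_E$ with $E\in\Sigma$. The key step is the following.

\begin{theorem}\label{thm:integral}
Let $X=\Bl_k\PP^n$.
\begin{enumerate}
\item If $k\leq n+3$, then $R$ is integral over $\CC[\Sigma]$, where $\Sigma$ is the finite set of all Weyl divisors.
\item If $k=n+4$, then for each integer $N\geq1$ there is a finite set $\Sigma_N$ of Weyl divisors, spanning $\N^1(X)$, such that $R_D$ is integral over $\CC[\Sigma_N]$ whenever $N\ell(D)\geq d(D)$.
\end{enumerate}
\end{theorem}

The reason is that inverting any $x_E$ amounts to forgetting one of the points. Thus integrality holds by induction wherever some $x_E$ is invertible, and a lemma on graded rings does the rest. The same reduction, repeated until $n+1$ points remain, shows that the small modifications are smooth. Finite generation for $n+3$ points (\cite{Muk05}, \cite{CT06}) is not assumed, and is reproved along the way.

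Several ingredients come from earlier work. The localization formula \eqref{eq:forget} was used for del Pezzo surfaces by Batyrev and Popov (\cite[Proposition 4.4]{BP04}). The construction of small modifications as torus quotients is that of Hu and Keel \cite{HK00}, and the cones $\omega(p)$ below are modelled on the orbit cones of \cite{BH06}. For part (3) only, we use the hyperplanes attached to linear spans of points in \cite{BDPS24} and a case of a finiteness result of Markman and Yoshioka \cite{MY15}, which we reprove. The irrational class is inspired by Lesieutre's example \cite{Les14}.

The paper is arranged as follows. Section~\ref{sec:blowups} collects what we need about the Weyl group and constructs some rational curves. In Section~\ref{sec:cox} we prove Theorem~\ref{thm:integral}, and in Section~\ref{sec:models} we construct the smooth small modifications. In Section~\ref{sec:main} we prove parts (1) and (2) of Theorem~\ref{thm:main}. Section~\ref{sec:boundary} proves part (3). The ground field is $\CC$, and $n+1\leq k\leq n+4$ throughout.

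\section{Blowups and Weyl divisors}\label{sec:blowups}

In Subsection~\ref{sub:weyl} we recall the geometric meaning of the Weyl group. In Subsection~\ref{sub:curves} we construct the curves that will confine our nef cones to the half-space $(K\leq0)$.

\subsection{The action of the Weyl group}\label{sub:weyl}
The Coble pairing has signature $(1,k)$. Since $(\alpha_I,\alpha_I)=-2$ and $(\alpha_I,K)=0$, the group $\cW$ preserves the pairing, $K$ and $\ell$. If $k\geq n+2$, it contains all permutations of the $E_i$. Indeed, when $|I\cap J|=n$, the reflection in $\alpha_I$ sends $\alpha_J$ to $\alpha_J-\alpha_I$, which has the form $E_i-E_j$.

\begin{rmk}\label{rmk:symmetry}
The standard Cremona transformation centered at $\{P_i\}_{i\in I}$ lifts to a small modification between the blowups at the old and the new configuration. In the standard bases, it acts on $\Pic$ as the reflection in $\alpha_I$ (see \cite{Dol83}, \cite{DO88}). Hence each $w\in\cW$ is the pullback by a composition $X\dra X_w$ of such maps, where $X_w$ is again a blowup of $\PP^n$ at $k$ Cremona-general points.

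In particular, $wH$ is movable, and $wE_i$ contains a unique effective divisor, which is prime and which we denote by the same symbol. The map $X\dra X_w$ identifies the Cox rings, the movable cones and the sets of Weyl divisors. So, if $k\geq n+2$, we may assume that any given Weyl divisor is $E_k$, after replacing $X$ with some $X_w$. We will say that we argue \emph{by symmetry}.
\end{rmk}

\begin{lemma}\label{lem:finite}
Every Weyl divisor $E$ has $\ell(E)=1$ and $d(E)\geq0$. For each $N$, only finitely many have $d(E)\leq N$. If $k\leq n+3$, there are only finitely many in all.
\end{lemma}

\begin{proof}
The class $E$ is effective, so $d(E)\geq0$. By invariance, $\ell(E)=1$ and $(E,E)=-1$. The last equation reads $\sum m_i^2=(n-1)d^2+1$, so $d$ bounds the $m_i$. If $k\leq n+3$, then
\begin{equation}\label{eq:KK}
(K,K)=(n-1)\big((n+1)^2-k(n-1)\big)
\end{equation}
is positive. Then $K^\perp$ is negative definite, and the two equations have finitely many integral solutions.
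\end{proof}

\subsection{Rational curves through $n+4$ points}\label{sub:curves}
Let $k=n+4$. We call a morphism $\phi\colon\PP^1\to\PP^n$ \emph{interpolating} if $\deg\phi^*\mathcal O(1)=n+1$ and its image contains all the points $P_i$.

\begin{lemma}\label{lem:curves}
Given finitely many Weyl divisors on $X=\Bl_{n+4}\PP^n$, there is an interpolating curve whose strict transform is contained in none of them.
\end{lemma}

\begin{proof}
Let $V\subseteq\PP^n$ be the closure of the union of all interpolating curves. Take any $n+1$ of the points as coordinate points, and call the other three $a,b,c$. By general linear position, their coordinates are nonzero, and the ratios $a_j/b_j$ are pairwise distinct.

Parametrize an interpolating curve so that it passes through $a,b,c$ at $t=0,1,\infty$, and through the $j$th coordinate point at $t=t_j$. Its $j$th coordinate is a polynomial of degree at most $n+1$, which vanishes at $t_i$ exactly when $i\neq j$. Dividing by $\prod_i(t-t_i)$, we get $\phi=(\phi_1:\dots:\phi_{n+1})$, where $\phi_j$ is a M\"obius transformation with pole $t_j$, and
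\begin{equation}\label{eq:mobius}
\phi_j(0)=u_0a_j,\qquad \phi_j(1)=u_1b_j,\qquad \phi_j(\infty)=u_2c_j
\end{equation}
for some $u\in(\CC^*)^3$. Conversely, for general $u$, these conditions determine M\"obius transformations $\phi_j$, with pole and zero
$$t_j=\frac{u_1b_j-u_2c_j}{u_1b_j-u_0a_j}\qquad\text{and}\qquad\frac{u_0a_j}{u_2c_j}\,t_j.$$
The forms $u_1b_j-u_0a_j$ are pairwise nonproportional. So for general $u$ the poles are pairwise distinct, as are the zeros, and $(\phi_1:\dots:\phi_{n+1})$ is interpolating. Therefore $V$ is the closure of the image of the rational map $(u,t)\mapsto\phi(t)$. In particular, $V$ is irreducible of positive dimension. Since $a\in V$, its generic point lies on no coordinate hyperplane.

The standard Cremona transformation replaces $\phi_j,a_j,b_j,c_j$ by their reciprocals. This preserves \eqref{eq:mobius}, once each $u_i$ is replaced by $1/u_i$. So it is a local isomorphism at the generic point of $V$, and carries $V$ to the analogous variety for the new configuration. By iteration, the same holds for every map $X\dra X_w$. On $X_w$, the strict transform of that variety is contained in no exceptional divisor. Hence the strict transform of $V$ in $X$ is contained in no Weyl divisor, and the lemma follows.
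\end{proof}

\section{Cox rings of blowups}\label{sec:cox}

In this section we compare the Cox rings for $k$ and $k-1$ points, and deduce Theorem~\ref{thm:integral}.

\subsection{Forgetting a point}
We realize $R$ as a subring of $\CC[z_1,\dots,z_{n+1}][x_1^{\pm1},\dots,x_k^{\pm1}]$, where $z_j$ has class $H$ and $x_i=x_{E_i}$. The piece $R_D$ consists of the products $h(z)\prod x_i^{-m_i}$, where $h$ is a form of degree $d$ with multiplicity at least $m_i$ at each $P_i$.

If $k=n+1$, we take the $P_i$ to be the coordinate points and set $\alpha=H-\sum E_i$. The Weyl divisors are the $E_i$ and the coordinate hyperplanes $E_i+\alpha$. A monomial $\prod z_j^{e_j}$ of degree $d$ has multiplicity $d-e_i$ at $P_i$. It follows that $R$ is the polynomial ring in the sections of the Weyl divisors:
\begin{equation}\label{eq:toric}
R=\CC[x_1,\dots,x_{n+1},y_1,\dots,y_{n+1}],\qquad y_i=x_{E_i+\alpha}=z_i\prod_{j\neq i}x_j^{-1}.
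\end{equation}

If $k\geq n+2$, let $X'$ be the blowup at $P_1,\dots,P_{k-1}$, which are again Cremona-general. Its Cox ring $R'$ is the part of $R$ with $m_k=0$, and its Weyl divisors pull back to Weyl divisors of $X$. Inverting $x_k$ removes the condition at $P_k$, so
\begin{equation}\label{eq:forget}
R[x_k^{-1}]\ =\ R'[x_k,x_k^{-1}],
\end{equation}
a Laurent polynomial ring over $R'$.

\subsection{Integrality over the Weyl divisors}

\begin{lemma}\label{lem:graded}
Let $B$ be a subalgebra of a $\ZZ$-graded domain, generated over $\CC$ by finitely many nonzero homogeneous elements. Let $u_1,\dots,u_r$ be the generators of positive degree, and assume $r\geq1$. If a homogeneous element $f$ of degree $\geq0$ is integral over each $B[u_i^{-1}]$, then it is integral over $B$.
\end{lemma}

\begin{proof}
Choose $a$ such that all the $u_i^af$ are integral over $B$. Then $A=B[u_1^af,\dots,u_r^af]$ is a finite graded $B$-module. The monomials in the generators of $B$ in which every $u_i$ has exponent less than $a$ have degree bounded above. Hence $A_{\geq m}\subseteq\sum u_i^aA$ for $m\gg0$, and so $fA_{\geq m}\subseteq A$. As $\deg f\geq0$, we get $fA_{\geq m}\subseteq A_{\geq m}$. Thus multiplication by $f$ preserves the ideal of $A$ generated by $A_{\geq m}$. This ideal is a nonzero finite $B$-module inside a domain, so $f$ is integral over $B$.
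\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
We use induction on $k$, for all Cremona-general configurations at once. The case $k=n+1$ is \eqref{eq:toric}. Let $k\geq n+2$. For each Weyl divisor $E$, there is a finite set $\Sigma(E)\ni E$ of Weyl divisors, spanning $\N^1(X)$, such that
$$R\ \text{ is integral over }\ \CC[\Sigma(E)][x_E^{-1}].$$
Indeed, by symmetry we may assume $E=E_k$. By \eqref{eq:forget} and part (1) for $X'$, we can then take $E_k$ together with the Weyl divisors of $X'$.

Suppose $k\leq n+3$, and let $\Sigma$ be the set of all Weyl divisors. Grade $R$ by $m_1-m_2$ or by $m_2-m_1$. In either grading, one of $x_1,x_2$ has positive degree, and any $f\in R_D$ has nonnegative degree in one of the two gradings. Lemma~\ref{lem:graded} shows that $f$ is integral over $\CC[\Sigma]$.

Suppose $k=n+4$, and grade $R$ by $N\ell-d$. Then $x_E$ has degree $N-d(E)$. By Lemma~\ref{lem:finite}, this is positive for only finitely many $E$, and $E_1$ is among them. Apply Lemma~\ref{lem:graded} to $B=\CC[\Sigma_N]$, where $\Sigma_N=\bigcup_{d(E)<N}\Sigma(E)$.
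\end{proof}

\begin{rmk}\label{rmk:monomial}
A \emph{$\Sigma$-monomial} is a product of sections $x_E$ with $E\in\Sigma$. If $0\neq f\in R_D$ is integral over $\CC[\Sigma]$, then taking a homogeneous component of an integral equation gives
$$f^r+b_1f^{r-1}+\dots+b_r=0,\qquad b_j\in\CC[\Sigma]_{jD}.$$
So at any point of $X$ or of $\Spec R$ where $f$ does not vanish, some $\Sigma$-monomial of class $jD$, with $j\geq1$, does not vanish either. In particular, $D$ lies in the cone generated by $\Sigma$.
\end{rmk}

\begin{corollary}\label{cor:fg}
If $k\leq n+3$, then $R$ is finitely generated. If $k=n+4$, then so are $R[x_E^{-1}]$, for every Weyl divisor $E$, and $R(D)=\bigoplus_{j\geq0}R_{jD}$, for every $D\in\Pic(X)$ with $\ell(D)>0$.
\end{corollary}

\begin{proof}
By Noether's theorem, the integral closure of a finitely generated $\CC$-domain in a finite extension of its fraction field is a finite module (\cite[Corollary 13.13]{Eis95}). The same then holds in any finitely generated field extension, such as the fraction field of $R$. With Theorem~\ref{thm:integral}, this gives the first claim. The second follows from \eqref{eq:forget} by symmetry. For $N\gg0$, the ring $R(D)$ is integral over $\bigoplus_{j\geq0}\CC[\Sigma_N]_{jD}$, which is finitely generated by Gordan's lemma. This gives the third.
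\end{proof}

\section{Smooth small modifications}\label{sec:models}

In this section we show that $\Proj R(D)$ is smooth for a sufficiently general movable class $D$ of positive level. The proof is again by forgetting points.

\begin{notn}
For a $\CC$-point $p$ of $\Spec R$, let $\omega(p)\subseteq\cE$ be the convex cone generated by the Weyl divisors $E$ with $x_E(p)\neq0$, and let $M(p)$ be its linear span. For $k\geq n+2$, let $p'$ be the image of $p$ in $\Spec R'$, and let $\pi\colon\N^1(X)\to\N^1(X')$ be the projection with kernel $\RR E_k$.
\end{notn}

\begin{lemma}\label{lem:project}
If $k\geq n+2$ and $x_k(p)\neq0$, then $\pi(\omega(p))=\omega(p')$ and $M(p)=\pi^{-1}(M(p'))$.
\end{lemma}

\begin{proof}
Clearly $\omega(p')\subseteq\pi(\omega(p))$. Suppose $x_E(p)\neq0$. By \eqref{eq:forget}, $x_E$ is a power of $x_k$ times an element $f\in R'_{\pi(E)}$, and $f(p')\neq0$. Theorem~\ref{thm:integral}(1) and Remark~\ref{rmk:monomial} give $\pi(E)\in\omega(p')$. The second equality follows, since $E_k\in M(p)$.
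\end{proof}

\begin{lemma}\label{lem:smooth}
If $M(p)=\N^1(X)$, then $\Spec R$ is smooth at $p$, and the Weyl divisors $E$ with $x_E(p)\neq0$ generate the group $\Pic(X)$.
\end{lemma}

\begin{proof}
If $k=n+1$, then $\Spec R$ is an affine space, and $E_1,\dots,E_k,\alpha$ is a basis of $\Pic(X)$. A spanning set of Weyl divisors contains a member of each pair $\{E_i,E_i+\alpha\}$ and both members of some pair. So it generates $\Pic(X)$.

If $k\geq n+2$, we may assume by symmetry that $x_k(p)\neq0$. Then $M(p')=\N^1(X')$ by Lemma~\ref{lem:project}, and $\Spec R'\times\CC^*$ is a neighbourhood of $p$ by \eqref{eq:forget}. Both claims follow by induction.
\end{proof}

From now on we identify $\N^1(Y)$ with $\N^1(X)$ for every smooth small modification $X\dra Y$. If $D$ is ample on $Y$, then $Y=\Proj R(D)$. So two such modifications coincide as soon as their ample cones meet.

\begin{notn}
Let $k=n+4$ and fix $N$. For a class $D$ with $N\ell(D)>d(D)$, let $\cS(D)$ be the collection of subsets $S\subseteq\Sigma_N$ such that $D=\sum_{E\in S}c_EE$ with all $c_E>0$. When $D$ is rational, these are the supports of the $\Sigma_N$-monomials whose class is a positive multiple of $D$. We put $x_S=\prod_{E\in S}x_E$, and let $U_S$ be the spectrum of the subring $R[x_S^{-1}]_0\subset\CC(X)$ of elements of class $0$.
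\end{notn}

\begin{proposition}\label{prop:model}
Let $k=n+4$, and let $D\in\Pic(X)$ lie in the interior of $\Mov(X)$, with $N\ell(D)>d(D)$. Suppose that
\begin{equation}\label{eq:generic}
M(p)=\N^1(X)\quad\text{for every $p$ such that }D\in\omega(p).
\end{equation}
Then $X\dra Y_D=\Proj R(D)$ is a smooth small modification on which $D$ is ample, and $Y_D$ is covered by the open sets $U_S$ with $S\in\cS(D)$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:fg}, $Y_D$ is a normal projective variety. For $j$ sufficiently divisible, the map $X\dra Y_D$ is given by $|jD|$, and $jD$ is the sum of a very ample and a movable divisor. So the map is an open immersion outside a subset of codimension at least $2$. The map defined by a finitely generated section ring is a rational contraction (\cite[Lemma 1.6]{HK00}), which here means that its inverse contracts no divisor. Hence it is small, and $jD$ is the transform of a hyperplane section.

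By Theorem~\ref{thm:integral}(2) and Remark~\ref{rmk:monomial}, the nonconstant $\Sigma_N$-monomials in $R(D)$ generate its irrelevant ideal up to radical. Where a monomial with support $S$ does not vanish, $Y_D$ equals $U_S$. So the $U_S$ with $S\in\cS(D)$ cover $Y_D$.

Now $U_S$ is the quotient of $\Spec R[x_S^{-1}]$ by the torus $\Hom(\Pic(X),\CC^*)$. This spectrum is an affine variety by Corollary~\ref{cor:fg}, and $D\in\omega(p)$ for each of its points $p$. By \eqref{eq:generic} and Lemma~\ref{lem:smooth}, it is smooth and all stabilizers are trivial. The quotient of a smooth affine variety by a torus acting with trivial stabilizers is smooth, for instance by the slice theorem \cite{Lun73}.
\end{proof}

\section{The pseudoeffective cone and the Mori chamber decomposition}\label{sec:main}

In this section $X=\Bl_{n+4}\PP^n$. We assemble the previous results into a proof of the first two parts of Theorem~\ref{thm:main}.

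\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The Weyl divisors form the orbit $\cW\cdot E_1$. They are effective of level $1$, so $\overline\cE\subseteq\Eff(X)^{K\leq0}$. Conversely, every effective class of positive level lies in $\cE$, by Theorem~\ref{thm:integral}(2) with $N\gg0$ and Remark~\ref{rmk:monomial}. Since $\ell(H)>0$, the positive multiples of such classes are dense in $\Eff(X)^{K\leq0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Fix $N$. The hyperplanes spanned by subsets of $\Sigma_N$ cut the half-space $(N\ell>d)$ into finitely many open rational polyhedral cones, which we call \emph{$N$-cells}. If $D$ lies in an $N$-cell $\cC$, then each $S\in\cS(D)$ spans $\N^1(X)$. For a spanning set $S$, the condition $S\in\cS(D)$ says that $D$ is interior to the cone generated by $S$, whose boundary lies in our hyperplanes. Hence $\cS(D)$ depends only on $\cC$.

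\emph{Step 1. A cell $\cC$ that meets $\Mov(X)$ lies in the ample cone of a smooth small modification.}
Let $D\in\cC$ be integral. By Remark~\ref{rmk:monomial}, its stable base locus is
$$\bigcap_{S\in\cS(D)}\ \bigcup_{E\in S}E,$$
which depends only on $\cC$. As $\cC$ is open, it meets the interior of $\Mov(X)$, so this locus contains no divisor. Therefore $\cC\subseteq\Mov(X)$.

If $D\in\omega(p)$, then a section of a multiple of $D$ does not vanish at $p$. By the same remark, $x_S(p)\neq0$ for some $S\in\cS(D)$. Since $S$ spans, \eqref{eq:generic} holds, and Proposition~\ref{prop:model} applies. The charts of $Y_D$ depend only on $\cC$, so all integral classes of $\cC$ are ample on one and the same $Y$. By convexity, $\cC\subseteq\Amp(Y)$.

Let $\{Y_i\}$ be the countable set of modifications obtained in this way from all $N$ and all $N$-cells.

\emph{Step 2. $\Mov(X)^{K<0}\subseteq\cU$.}
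A class $D\in\Mov(X)^{K<0}$ lies in $(N\ell>d)$ for some $N$, and is a limit of interior points of $\Mov(X)$. As there are finitely many $N$-cells, $D$ lies in the closure of one that meets $\Mov(X)$. Now apply Step 1.

\emph{Step 3. $\overline\cU=\Mov(X)^{K\leq0}$.}
If $Y_i$ comes from an $N$-cell, then $g_i$ is a morphism outside $\bigcup_{E\in\Sigma_N}E$. By Lemma~\ref{lem:curves}, it is defined at the generic point of some interpolating curve $\phi$. Let $A=dH-\sum m_jE_j$ be very ample on $Y_i$. A general member of $|A|$ gives a form $h$ of degree $d$, with multiplicity at least $m_j$ at $P_j$, such that $\phi^*h\neq0$. Counting the zeros of $\phi^*h$ gives $(n+1)d\geq\sum m_j$, that is, $\ell(A)\geq0$. Thus $\Nef(Y_i)\subseteq\Mov(X)^{K\leq0}$. Equality of the closures follows from Step 2, since $D+\varepsilon H\in\Mov(X)^{K<0}$ for all $D\in\Mov(X)^{K\leq0}$ and $\varepsilon>0$.

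\emph{Step 4. Polyhedrality.}
By Step 1, a cell that meets $\Amp(Y_i)$ is contained in it. For $N\gg0$, the half-space $(N\ell>d)$ meets $\Amp(Y_i)$. Then the convex cone $\Nef(Y_i)\cap(N\ell\geq d)$ is a finite union of closures of $N$-cells, so it is rational polyhedral. If $\ell>0$ on $\Nef(Y_i)\setminus\{0\}$, then by compactness this cone is all of $\Nef(Y_i)$ for $N\gg0$.
\end{proof}

\section{The hyperplane $K^\perp$}\label{sec:boundary}

It remains to study the classes of level $0$. In Subsection~\ref{sub:walls} we locate the walls between the nef cones. In Subsection~\ref{sub:closure} we deduce Theorem~\ref{thm:main}(3).

\subsection{A classification of the walls}\label{sub:walls}

\begin{defn}
For $I\subset\{1,\dots,k\}$ with $1\leq|I|\leq n$, set $\gamma_I=(|I|-1)d-\sum_{i\in I}m_i$. A \emph{wall} is a $\cW$-translate of one of the hyperplanes $(\gamma_I=0)$.
\end{defn}

\begin{lemma}\label{lem:walls}
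Let $X=\Bl_k\PP^n$.
\begin{enumerate}
\item Every wall equals $M(p)$ for some $p$.
\item If $M(p)$ is a proper subspace that meets the interior of $\cE$, then it is a wall, and $M(p)\cap\cE\subseteq\overline{\omega(p)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=n+1$. Write $D=d\alpha+\sum c_iE_i$, with $c_i=d-m_i$. Then $\cE$ is given by $c_i\geq0$ and $0\leq d\leq\sum c_i$. A set of Weyl divisors spanning a proper subspace that meets the interior of $\cE$ must contain exactly one member of each pair $\{E_i,E_i+\alpha\}$. So it has the form
$$\{E_i+\alpha\}_{i\in I}\cup\{E_i\}_{i\notin I},\qquad\text{and necessarily } 1\leq|I|\leq n.$$
This set spans the hyperplane $d=\sum_{i\in I}c_i$, which is $(\gamma_I=0)$, and it generates the intersection of that hyperplane with $\cE$. The reflection in $\alpha$ exchanges $I$ and its complement. By \eqref{eq:toric}, every such set arises from a point $p$. This proves both claims.

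Let $k\geq n+2$. The preimage under $\pi$ of a wall of $X'$ is a wall of $X$. For (1), we may assume by symmetry that the wall is $(\gamma_I=0)$ with $k\notin I$. By induction it equals $\pi^{-1}(M(p'))$ for some $p'$. By Lemma~\ref{lem:project}, we can take $p=(p',1)\in\Spec R'\times\CC^*$.

For (2), we first show that $M(p)$ is a wall, and that
\begin{equation}\label{eq:vertex}
M(p)\cap\cE\ \subseteq\ \omega(p)+\RR E\qquad\text{whenever }x_E(p)\neq0.
\end{equation}
At least one such $E$ exists, and by symmetry we may assume $E=E_k$. By Theorem~\ref{thm:integral}(1), all effective classes of $X'$ lie in the cone $\cE'$ generated by its Weyl divisors, so $\pi(\cE)=\cE'$. By Lemma~\ref{lem:project}, $M(p')$ is then a proper subspace that meets the interior of $\cE'$. The cone $\omega(p')$ is finitely generated, hence closed. By induction, $M(p')$ is a wall and $M(p')\cap\cE'\subseteq\omega(p')$. Taking preimages under $\pi$ gives both assertions.

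Now suppose that some $D\in M(p)\cap\cE$ is not in $\overline{\omega(p)}$. Choose a linear function $\mu$ with $\mu\geq0$ on $\omega(p)$ and $\mu(D)<0$. Adding a small positive multiple of $d$ to $\mu$ preserves these conditions. By Lemma~\ref{lem:finite}, $\mu$ then attains a minimum $c\geq0$ on the Weyl divisors not vanishing at $p$, say at $E$. The function $\mu-c\ell$ is nonnegative on $\omega(p)+\RR E$ and negative at $D$. This contradicts \eqref{eq:vertex}.
\end{proof}

From now on $k=n+4$. By Theorem~\ref{thm:main}(1), the interior of $\Mov(X)^{K\leq0}$ lies in the interior of $\cE$.

\begin{proposition}\label{prop:walls}
No wall meets any of the cones $\Amp(Y_i)$. Every rational class in the interior of $\Mov(X)^{K\leq0}$ that lies on no wall is ample on some $Y_i$.
\end{proposition}

\begin{proof}
Suppose that a wall $M(p)$ meets $\Amp(Y_i)$. By Lemma~\ref{lem:walls}(2), so does $\omega(p)$. Hence some class $A$, ample on $Y_i$, has a section that does not vanish at $p$. Choose $L\in\Pic(X)\setminus M(p)$. For $j\gg0$, the multiplication
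$$R_{jA+L}\otimes R_{jA-L}\to R_{2jA}$$
is surjective, by Serre vanishing for the ideal of the diagonal in $Y_i\times Y_i$. So some element of $R_{jA+L}$ does not vanish at $p$. As $\ell(jA+L)>0$ for $j\gg0$, Theorem~\ref{thm:integral}(2) and Remark~\ref{rmk:monomial} give $jA+L\in M(p)$. This is absurd, since $A\in M(p)$.

A class as in the second statement satisfies \eqref{eq:generic}, by Lemma~\ref{lem:walls}(2). By Proposition~\ref{prop:model}, it is ample on a smooth small modification. The ample cone of this modification meets a cell, so it is one of the $Y_i$.
\end{proof}

\subsection{When the closure is needed}\label{sub:closure}
A movable class $D$ has $(D,E_k)=m_k\geq0$. By symmetry, $(D,E)\geq0$ for every Weyl divisor $E$. By Theorem~\ref{thm:main}(1), the Coble pairing is therefore nonnegative on pairs of classes in $\Mov(X)^{K\leq0}$. As ample cones are open, we get
\begin{equation}\label{eq:positive}
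(D,D)\geq0\quad\text{and}\quad(A,D)>0\qquad\text{for all }\ 0\neq D\in\Mov(X)^{K\leq0},\ A\in\Amp(Y_i).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
\emph{Rational classes.} Let $D\in\Mov(X)^{K\leq0}$ be integral and nonzero, and let $A$ be integral and ample on one of the $Y_i$. We claim that only finitely many walls meet the open segment from $A$ to $D$ (compare \cite[Proposition 3.4]{MY15}).

The walls form finitely many $\cW$-orbits. So there is $c>0$ such that each wall is $v^\perp$, with $v\in\Pic(X)$ and $(v,v)\geq-c$. If it meets the open segment, we may assume that $a=(v,A)$ and $b=-(v,D)$ are positive integers. The Gram determinant of $A,D,v$ is nonnegative, because the pairing has signature $(1,k)$ and $(A,A)>0$. Expanding it gives
$$2ab\,(A,D)+b^2(A,A)+a^2(D,D)\ \leq\ -(v,v)\big((A,D)^2-(A,A)(D,D)\big)\ \leq\ c\,(A,D)^2.$$
By \eqref{eq:positive}, this bounds $a$. Since $A^\perp$ is negative definite, finitely many $v$ remain, which proves the claim.

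So there is a rational point $D_0$ of the open segment such that $[D_0,D)$ meets no wall. By Proposition~\ref{prop:walls}, $D_0$ is ample on some $Y_i$. If $D$ is not nef on $Y_i$, then $[D_0,D)$ meets the boundary of $\Nef(Y_i)$ at a point $D_1$. It has positive level, so it is rational by Step 4 of Section~\ref{sec:main}. Then $D_1$ is ample on some $Y_j$. The open cone $\Amp(Y_j)$ meets $\Amp(Y_i)$, so $Y_j=Y_i$, a contradiction. Hence $D\in\cU$.

\emph{The case $n\leq5$.} By \eqref{eq:KK}, $(K,K)=(n-1)(5-n)\geq0$. So a class $D\in K^\perp$ with $(D,D)\geq0$ is proportional to $K$. By \eqref{eq:positive}, every class of $\Mov(X)\cap K^\perp$ is therefore a positive multiple of a rational class, and lies in $\cU$. With part (2), this gives $\cU=\Mov(X)^{K\leq0}$.

\emph{The case $n\geq6$.} A smooth small modification whose nef cone lies in $\Mov(X)^{K\leq0}$ is one of the $Y_i$, since its ample cone meets a cell. So it suffices to find a class of $\Mov(X)\cap K^\perp$ outside $\cU$.

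For a triple $J\subset\{1,\dots,n+4\}$, set $\beta_J=H-\sum_{i\notin J}E_i$. We call the $\cW$-translates of these classes \emph{roots}. The reflection $s_r$ in any root $r$ belongs to $\cW$. One computes
$$(\beta_J,\beta_{J'})=1-|J\cap J'|\qquad\text{and}\qquad\ell-(\beta_J,\,\cdot\,)=\gamma_J.$$
Hence the equation $(r,\,\cdot\,)=\ell$ defines a wall for every root $r$. Since $n+4\geq10$, we can set
$$\xi=\beta_{\{1,2,10\}},\qquad\eta=\beta_{\{1,2,3\}}+2\beta_{\{4,5,6\}}+2\beta_{\{7,8,9\}}.$$
Here $\eta$ is a root, being the reflection of $\beta_{\{1,2,3\}}$ in the root $\beta_{\{4,5,6\}}+\beta_{\{7,8,9\}}$, and $(\xi,\eta)=3$. Define
$$r_0=-\eta,\qquad r_1=\xi,\qquad r_{j+1}=3r_j-r_{j-1}.$$
By induction, $(r_{j-1},r_j)=-3$ and $r_{j+1}=-s_{r_j}(r_{j-1})$ is a root. With $\theta=\frac{3+\sqrt5}{2}$, the recursion gives
$$r_j=\frac{\theta^jD-\theta^{2-j}D'}{\theta^2-1},\qquad\text{where}\quad D=\theta\xi+\eta,\quad D'=\theta^{-1}\xi+\eta.$$
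We have $\ell(D)=0$, $(H,D)>0$, $(D,D)=0$ and $(D,D')=5$. The classes $s_{r_j}(H)=H+(H,r_j)r_j$ are movable, and after division by $\theta^{2j}$ they converge to a positive multiple of $D$. So $D\in\Mov(X)\cap K^\perp$.

Suppose that $D$ is nef on $Y_i$, and take $A\in\Amp(Y_i)$. By \eqref{eq:positive}, $(r_j,A)\to+\infty$. For large $j$ we therefore have
$$(r_j,A)>\ell(A)\qquad\text{and}\qquad(r_j,D)<0=\ell(D).$$
The wall $(r_j,\,\cdot\,)=\ell$ then meets the open segment from $A$ to $D$, which lies in $\Amp(Y_i)$. This contradicts Proposition~\ref{prop:walls}. Hence $D\notin\cU$.
\end{proof}

\begin{thebibliography}{ACKM26}

\bibitem[ACKM26]{ACKM26} C. Araujo, A.-M. Castravet, I. Kaur and D. Martinelli, \emph{Blowups, Gale duality, and moduli spaces}, arXiv:2605.27152 (2026).

\bibitem[BP04]{BP04} V. V. Batyrev and O. N. Popov, \emph{The Cox ring of a del Pezzo surface}, Arithmetic of higher-dimensional algebraic varieties, Progr. Math. 226, Birkh\"auser, 2004, 85--103.

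\bibitem[BH06]{BH06} F. Berchtold and J. Hausen, \emph{GIT equivalence beyond the ample cone}, Michigan Math. J. \textbf{54} (2006), 483--515.

\bibitem[BDPS24]{BDPS24} M. C. Brambilla, O. Dumitrescu, E. Postinghel and L. J. Santana S\'anchez, \emph{Birational geometry of blowups via Weyl chamber decompositions and actions on curves}, arXiv:2410.18008 (2024).

\bibitem[CCF19]{CCF19} C. Casagrande, G. Codogni and A. Fanelli, \emph{The blow-up of $\PP^4$ at 8 points and its Fano model, via vector bundles on a del Pezzo surface}, Rev. Mat. Complut. \textbf{32} (2019), 475--529.

\bibitem[CT06]{CT06} A.-M. Castravet and J. Tevelev, \emph{Hilbert's 14th problem and Cox rings}, Compos. Math. \textbf{142} (2006), 1479--1498.

\bibitem[Dol83]{Dol83} I. V. Dolgachev, \emph{Weyl groups and Cremona transformations}, Singularities, Part 1, Proc. Sympos. Pure Math. 40, Amer. Math. Soc., 1983, 283--294.

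\bibitem[DO88]{DO88} I. V. Dolgachev and D. Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque \textbf{165} (1988).

\bibitem[Eis95]{Eis95} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem[EG95]{EG95} G. Ellingsrud and L. G\"ottsche, \emph{Variation of moduli spaces and Donaldson invariants under change of polarization}, J. Reine Angew. Math. \textbf{467} (1995), 1--49.

\bibitem[HK00]{HK00} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[Les14]{Les14} J. Lesieutre, \emph{The diminished base locus is not always closed}, Compos. Math. \textbf{150} (2014), 1729--1741.

\bibitem[Lun73]{Lun73} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.

\bibitem[MY15]{MY15} E. Markman and K. Yoshioka, \emph{A proof of the Kawamata--Morrison cone conjecture for holomorphic symplectic varieties of $K3^{[n]}$ or generalized Kummer deformation type}, Int. Math. Res. Not. IMRN (2015), 13563--13574.

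\bibitem[Muk01]{Muk01} S. Mukai, \emph{Counterexample to Hilbert's fourteenth problem for the 3-dimensional additive group}, RIMS preprint 1343 (2001).

\bibitem[Muk05]{Muk05} S. Mukai, \emph{Finite generation of the Nagata invariant rings in A-D-E cases}, RIMS preprint 1502 (2005).

\bibitem[SX23]{SX23} I. Stenger and Z. Xie, \emph{Cones of divisors on $\PP^3$ blown up at eight very general points}, arXiv:2303.12005 (2023).

\end{thebibliography}

\end{document}
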